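\documentclass[aps,prx,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{First-order transitions in Borromean supercounterfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Borromean supercounterfluid has $N\geq3$ components and supports superflow only when their currents add up to zero. Its thermal transition has been predicted to be of first order above two dimensions and of Berezinskii--Kosterlitz--Thouless type in two. We prove that the component-symmetric nearest-neighbor Borromean XY model in $d$ dimensions has a first-order transition for all but finitely many pairs $(N,d)$ with $N\geq3$ and $d\geq2$. In particular, there is a latent heat in both two and three dimensions once $N$ is large enough. At large $N$, the transition temperature is fixed by the free energy of the ordinary XY model, and the correlation length stays far below the lattice spacing up to the transition. For $d\geq3$, the counterflow condensate then jumps from exactly zero to a value bounded below independently of $N$. The proofs rest on a rearrangement inequality for the XY partition function and on an infrared bound that is uniform in $N$. We do not compute the thresholds in $N$ and $d$, and in two dimensions we leave open whether algebraic order sets in at the first-order point.
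\end{abstract}

\maketitle

\section{Introduction}

In a counterflow superfluid, the components move relative to one another without dissipation, although the net flow is not superfluid. Such states were proposed for lattice mixtures in the Mott regime \cite{KS03} and for systems with proliferated composite vortices \cite{B02}. The two-component version has been realized with cold atoms \cite{Zheng}. With $N\geq3$ components the state is called Borromean \cite{BSB}. It has $N$ kinds of elementary vortices but only $N-1$ Goldstone modes, and its long-wave theory is invariant under a common local shift of all the phases \cite{BS24}.

Golic, Timoshuk, Babaev, and Svistunov \cite{GTBS} based a finite-temperature theory on this invariance and introduced the Borromean XY and loop models. In two dimensions (2D) they obtained Berezinskii--Kosterlitz--Thouless (BKT) flow equations for every $N$ and checked them against a three-component loop model. They posed the nature of the three-dimensional (3D) transition as an open problem. Kuklov, Radzihovsky, and Svistunov \cite{KRS} then argued from a cubic Landau invariant that the transition is of first order for $d>2$, in line with simulations \cite{BSB,Weston}. The most recent work \cite{GTSBS} extends the 2D theory to weakly asymmetric components and keeps this division: first order above two dimensions, BKT in two.

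Neither half of this picture has been established for a microscopic model. Landau theory neglects fluctuations, and the flow equations presuppose a dilute gas of vortices. Existing rigorous methods do not settle the matter. Those of van Enter and Shlosman \cite{vES} need a sufficiently steep nonlinear interaction. The mean-field bounds of Biskup and Chayes \cite{BC} have an error term proportional to the number of order-parameter components, here $N(N-1)$, so that a direct application needs a dimension growing with $N$. The related $RP^{N-1}$ and $CP^{N-1}$ models have first-order transitions at $N=\infty$ \cite{KZ}, but their survival at finite $N$ has been disputed \cite{SS,TS}.

In this paper, we prove two theorems about the unmodified Borromean XY model of Ref.~\cite{GTBS}. Theorem~\ref{th:N} gives a first-order transition in every dimension $d\geq2$ for $N\geq N_0(d)$. It also gives the asymptotic transition temperature and bounds the correlations on both sides. Theorem~\ref{th:d} gives a first-order transition for every $N\geq3$ when $d\geq d_0$, with $d_0$ independent of $N$. Together, they imply that \emph{the model has a latent heat for all but finitely many pairs $(N,d)$ with $N\geq3$ and $d\geq2$}. For $d\geq3$ and large $N$, this proves the prediction of Ref.~\cite{KRS}. In 2D, it reveals a transition that the BKT description does not contain.

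Section~\ref{sec:model} defines the model and lists the known results we use. In Sec.~\ref{sec:IR}, we derive the infrared bound. Section~\ref{sec:single} deals with the single-component XY model, which controls the large-$N$ limit. Theorems~\ref{th:N} and~\ref{th:d} are stated and proved in Secs.~\ref{sec:N} and~\ref{sec:d}, and Sec.~\ref{sec:disc} discusses what remains open.

\section{Model and representations}
\label{sec:model}

\subsection{Borromean XY model}

Consider a periodic hypercubic lattice of even side $L\geq6$, with $V=L^d$ sites and $dV$ bonds. Each site carries phases $\theta_{\alpha x}$, $\alpha=1,\ldots,N$. For a bond $b=(x,y)$, let $\nabla_b\theta_\alpha=\theta_{\alpha x}-\theta_{\alpha y}$. The Hamiltonian is \cite{GTBS}
\be
H=-\frac{J_s}{N-1}\sum_b\sum_{\alpha<\alpha'}\cos(\nabla_b\theta_\alpha-\nabla_b\theta_{\alpha'}).
\ee
Up to a constant factor, the partition function equals
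\be
Z=\int{\cal D}\theta\,e^{NK\sum_b|u_b|^2},\qquad u_b=\frac1N\sum_\alpha e^{i\nabla_b\theta_\alpha},
\label{Z}
\ee
where ${\cal D}\theta$ is the normalized uniform measure and
\be
K=\frac{NJ_s}{2(N-1)T}.
\ee

Let $z_x$ be the column vector with entries $z_{\alpha x}=e^{i\theta_{\alpha x}}$. The gauge-invariant order parameter is the matrix
\be
X_x=(z_xz_x^\dagger-1)/N .
\ee
It is Hermitian, has zero diagonal, and satisfies $\tr X_xX_y=|u_b|^2-1/N$. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_\op$ for the operator norm, and $\bar X=V^{-1}\sum_xX_x$.

The composite density matrix and the condensate fraction are
\be
\rho_L(x)=\av{z_{10}\bar z_{20}\bar z_{1x}z_{2x}},\qquad n_L=\frac1V\sum_x\rho_L(x).
\ee
By symmetry, $\av{\tr X_0X_x}=(1-1/N)\rho_L(x)$. We set $n_0=\liminf_Ln_L$. A \emph{periodic state} is any subsequential $L\to\infty$ limit of the Gibbs measures, and $\rho(x)$ is its density matrix. The symbol $|x|$ means $\max_i|x_i|$.

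The pressure $p_N(K)=\lim_L(NdV)^{-1}\ln Z$ is convex. Its one-sided derivatives define
\be
\eps_\pm(K)=\partial_\pm p_N(K)-1/N .
\ee
A \emph{first-order transition} is a point with $\eps_-<\eps_+$. In every translation-invariant Gibbs state, the mean of $\tr X_xX_y$ per bond lies in $[\eps_-,\eps_+]$. We call this mean the energy $\eps$. Where $\eps_-=\eps_+$, the spatial average of $\tr X_xX_y$ over the bonds converges to this common value in probability \cite{Georgii}.

\subsection{Bond-field representation}

As is customary at large $N$ \cite{SS,TS}, we decouple the components with a complex Gaussian field on the bonds:
\begin{align}
Z&=\int\prod_b\frac{N\,d^2\lambda_b}{4\pi K}\,e^{-N|\lambda_b|^2/4K}\,{\cal Z}(\lambda)^N,\label{HS}\\
{\cal Z}(\lambda)&=\int{\cal D}\theta\,\exp\sum_b{\rm Re}\,\big(\bar\lambda_be^{i\nabla_b\theta}\big).
\end{align}
Here ${\cal Z}$ is the partition function of a single XY field, and reversing a bond conjugates $\lambda_b$. Equation~(\ref{HS}) defines a joint distribution of $\theta$ and $\lambda$. Given $\lambda$, the components are independent. Given $\theta$, the $\lambda_b$ are independent Gaussians with
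\be
\av{\lambda_b}_\theta=2Ku_b,\qquad\av{|\lambda_b-2Ku_b|^2}_\theta=4K/N .
\label{noise}
\ee
We use this rule to attach a bond field to infinite-volume states as well.

\subsection{Standard tools}
\label{sec:tools}

{\it Ginibre inequality} \cite{Ginibre}. Let a set of angles $\vartheta$ have the weight $\exp\sum_mJ_m\cos(m\cdot\vartheta)$, with integer vectors $m$ and $J_m\geq0$. Then every $\av{\cos(m'\cdot\vartheta)}$ is nonnegative and nondecreasing in each $J_m$. In particular, $\rho_L(x)$ is nondecreasing in $K$.

{\it Gaussian domination} \cite{FSS,Biskup}. Let bounded Euclidean spins with any single-site measure have the weight $\exp(-\frac J2\sum_b\|X_x-X_y\|^2)$. If $\sum_xh_x=0$, then
\be
\av{e^{(h,X)}}\leq e^{(h,(-\Delta)^{-1}h)/2J}.
\label{GD}
\ee
The lattice operator $-\Delta$ has the symbol $2d(1-\gamma_k)$, where $\gamma_k=d^{-1}\sum_i\cos k_i$. For $d\geq3$ we set
\be
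W_d=\int\frac{d^dk}{(2\pi)^d}\frac1{1-\gamma_k}.
\ee
One has $W_3<1.517$ and $W_4<1.24$ \cite{Finch}, and $W_d=1+O(1/d)$ \cite{BC}. By Jensen's inequality, $W_d$ decreases with $d$.

{\it Chessboard estimate} \cite{FILS,Biskup}. The joint measure (\ref{HS}) is reflection positive with respect to planes through sites. Let ``bad'' be a reflection-symmetric property of the variables on a closed unit cube. Then, for any set $A$ of cubes,
\be
P(\text{all of $A$ bad})\leq P(\text{all cubes bad})^{|A|/V}.
\label{chess}
\ee

{\it Peierls estimate.} Let unit cubes of $\mathbb Z^d$, $d\geq2$, be marked at random, so that $P(\text{all of $A$ marked})\leq q^{|A|}$ for every finite $A$. For $q$ below a $d$-dependent constant, the unmarked cubes almost surely have exactly one infinite face-connected component, the \emph{sea}. The remaining closed cubes form finite connected \emph{islands}. For $r\geq1$,
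\be
P(\text{an island joins $0$ to distance $r$})\leq(C_dq)^r .
\label{Peierls}
\ee
This is the usual contour bound. By connectivity of boundaries \cite{Timar}, such an island is enclosed by one vertex-connected set of $n\geq r$ marked cubes, and the number of these sets is at most exponential in $n$.

\section{Fluctuations of the order parameter}
\label{sec:IR}

The usual infrared bound for matrix spins \cite{AZ} sums the variances of all $N(N-1)$ components of $X$. It yields a condensate only for $K\gtrsim N$, whereas the transition will be found at $K\sim1$. We avoid this loss by applying Eq.~(\ref{GD}) to the operator norm, using the net argument of random-matrix theory \cite{Vershynin}.

For a probability weight $w$ on the sites, with Fourier transform $\hat w$, define
\be
X_w=\sum_xw_xX_x,\qquad G_w=\frac1V\sum_{k\neq0}\frac{|\hat w(k)|^2}{2d(1-\gamma_k)}.
\ee

\begin{lemma}\label{lem:IR}
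For every $N\geq2$ and $K>0$, the matrix $D=X_w-\bar X$ satisfies
\be
\av{\|D\|^2}\leq2\av{\|D\|_\op}\leq14\sqrt{G_w/K}.
\label{IR}
\ee
Moreover,
\be
\av{\|D\|^2}=\Big(1-\frac1N\Big)\Big[\sum_{x,y}w_xw_y\rho_L(x-y)-n_L\Big].
\label{IRid}
\ee
\end{lemma}

{\it Proof.} Since $\|X_x\|$ is constant, Eq.~(\ref{GD}) applies with $J=NK$. Take $h_x=t(w_x-1/V)vv^\dagger$, with a unit vector $v\in\mathbb C^N$. This gives
\be
\av{e^{tv^\dagger Dv}}\leq e^{t^2\sigma^2/2},\qquad\sigma^2=G_w/NK .
\ee
The unit sphere of $\mathbb C^N$ has a $\frac14$-net of at most $9^{2N}$ points, and $\|D\|_\op\leq2\max|v^\dagger Dv|$, with the maximum taken over the net \cite{Vershynin}. By Jensen's inequality, the mean of this maximum is at most $t^{-1}\ln(2\cdot9^{2N})+t\sigma^2/2$ for any $t>0$. Optimizing in $t$, we get
\be
\av{\|D\|_\op}\leq2\sigma\sqrt{2\ln(2\cdot9^{2N})}\leq7\sigma\sqrt N .
\ee
The matrix $D$ is the difference of two convex combinations of the projectors $z_xz_x^\dagger/N$. Its trace norm is therefore at most 2, so $\|D\|^2\leq2\|D\|_\op$. Finally, translation invariance gives $\av{\tr X_w\bar X}=\av{\|\bar X\|^2}$, which implies Eq.~(\ref{IRid}). $\square$

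For $d\geq3$ and $w$ uniform on a box of side $\ell$, the limit $\lim_LG_w$ tends to zero as $\ell\to\infty$, by dominated convergence. Order within one sufficiently large box thus implies a condensate, and the required box size does not depend on $N$.

\section{Single-component case}
\label{sec:single}

\subsection{Variational problem}

Let $f_L(\beta)=(dV)^{-1}\ln{\cal Z}$ at the uniform real coupling $\lambda_b=\beta$, and let $f=\lim_Lf_L$. These functions are convex, with slopes between 0 and 1 for $\beta\geq0$.

For real couplings $\beta_b\in[0,s]$ and small $s$, the high-temperature expansion converges uniformly in $L$. It has only odd orders, because the lattice is bipartite, and gives
\be
\av{\cos\nabla_b\theta}=\frac{\beta_b}2-\frac{\beta_b^3}{16}+\frac18\sum_{\square\ni b}\,\prod_{b'\in\square\setminus b}\beta_{b'}+O(s^5).
\label{HT}
\ee
Each bond belongs to $2d-2$ plaquettes $\square$, so
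\be
f(\beta)=\frac{\beta^2}4+\frac{4d-5}{64}\beta^4+O(\beta^6).
\label{quartic}
\ee
The quartic term is positive for $d\geq2$. A similar role of lattice connectivity was found for the $CP^{N-1}$ model at $N=\infty$ in Ref.~\cite{TS}.

Define
\be
\frac1{4K_*}=\kappa=\max_{\beta>0}\frac{f(\beta)}{\beta^2},
\label{Kstar}
\ee
and let $\beta_*$ be the smallest maximizer. By Eq.~(\ref{quartic}) and $f\leq\beta$, the maximum is attained, with $\beta_*>0$ and $0<K_*<1$. The parabola $\kappa\beta^2$ touches the convex function $f$ from above at $\beta_*$. Hence $f$ is differentiable there, with $f'(\beta_*)=2\kappa\beta_*$, and $\beta_*\leq2K_*<2$.

Wherever $f$ is differentiable, the extremal translation-invariant XY states differ at most by a global rotation \cite{FP}. Free and periodic boundary conditions therefore give the same infinite-volume correlator at $\beta_*$. We denote it by $g_*(x)=\av{\cos(\theta_0-\theta_x)}$.

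Finally, we set
\be
\Phi_K(\beta)=f(\beta)-\frac{\beta^2}{4K},\qquad p_\infty(K)=\max_{\beta\geq0}\Phi_K(\beta).
\ee
We have $p_\infty=0$ for $K\leq K_*$, and $p_\infty\geq\Phi_K(\beta_*)=\frac14\beta_*^2(1/K_*-1/K)$ for all $K$. Thus $p_\infty$ has a kink:
\be
\partial_+p_\infty(K_*)\geq(\beta_*/2K_*)^2 .
\label{kink}
\ee

\subsection{Inhomogeneous couplings}

To carry the kink over to finite $N$, we must show that inhomogeneous bond fields are costly. The following is a strict form of a rearrangement inequality of Lorentz type \cite{Lorentz}.

\begin{lemma}\label{lem:re}
There is $\delta_0>0$, depending only on $d$, such that for $0<\delta\leq\delta_0$ and every $\lambda$,
\be
\ln{\cal Z}(\lambda)\leq\sum_bf_L(|\lambda_b|)-\delta^4{\cal N}(\lambda).
\label{re}
\ee
Here ${\cal N}$ counts the bonds with $|\lambda_b|\geq4\delta$ that share a plaquette with a bond having $|\lambda_{b'}|\leq\delta$.
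\end{lemma}

{\it Proof.} In the loop representation, the phases of the $\lambda_b$ multiply positive weights by unimodular factors. Hence ${\cal Z}(\lambda)\leq{\cal Z}(|\lambda|)$. Now raise the couplings along the path $\beta_b(s)=\min(|\lambda_b|,s)$:
\be
\ln{\cal Z}(|\lambda|)=\sum_b\int_0^{|\lambda_b|}\av{\cos\nabla_b\theta}_{\beta(s)}\,ds .
\ee
By the Ginibre inequality, the integrand is at most its value $f_L'(s)$ at the uniform coupling $s$. If $b$ is counted in ${\cal N}$ and $2\delta\leq s\leq4\delta$, Eq.~(\ref{HT}) gives the stronger bound
\be
f_L'(s)-\av{\cos\nabla_b\theta}_{\beta(s)}\geq\frac{s^2(s-\delta)}8-Cs^5\geq\frac{s^3}{32},
\ee
provided $\delta_0$ is small. The integral of $s^3/32$ over this range exceeds $\delta^4$. $\square$

\subsection{Condensate at the optimal coupling}

For $d\geq3$, let $n_*$ be the weight of the atom at $k=0$ in the Fourier transform of $g_*$. The ordinary infrared bound \cite{FSS} states that $n_*\geq1-W_d/(d\beta_*)$.

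\begin{lemma}\label{lem:nstar}
For every $d\geq3$, one has $n_*>0.04$.
\end{lemma}

{\it Proof.} We first bound $\kappa$ from below. Take independent phases with density proportional to $e^{5\cos\theta}$ as a trial state. Its magnetization $m=I_1(5)/I_0(5)$ and relative entropy per phase $S_1=5m-\ln I_0(5)$ follow from $I_0(5)=27.2398\ldots$ and $I_1(5)=24.3356\ldots$:
\be
m^4>0.637,\qquad S_1<1.163 .
\label{trial}
\ee
The variational principle gives $f(\beta)\geq\beta m^2-S_1/d$. Choosing $\beta=2S_1/(dm^2)$, we find
\be
\kappa\geq\frac{dm^4}{4S_1}>0.136\,d .
\label{kappa}
\ee

Next we bound $f$ from above at small coupling. The XY correlator at coupling $\beta$ is at most the Ising correlator at coupling $t=\beta/2$ \cite{AS}. The latter is at most the sum of $(\tanh t)^n\leq t^n$ over the self-avoiding walks joining the two sites, where $n$ is the length of the walk \cite{Fisher}.

Between nearest neighbors, there is one walk with $n=1$. For odd $n\geq3$, there are at most $2d(2d-1)^{n-3}$ walks. Indeed, each of the first $n-3$ steps has at most $2d-1$ choices, since the first step must avoid the endpoint. The last three steps can be completed in at most $\max(6,2d-2)\leq2d$ ways. With $\tau=(2d-1)t<1$, we obtain $f'(\beta)\leq t+2dt^3/(1-\tau^2)$, and hence
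\be
\frac{f(\beta)}{\beta^2}\leq\frac14+\frac d{2(2d-1)^2}\left[\frac{-\ln(1-\tau^2)}{\tau^2}-1\right].
\ee
For $d\geq3$ and $\tau\leq0.9$, the right-hand side is below $0.314$, which is less than $\kappa$. Therefore $\beta_*>\beta_0\equiv1.8/(2d-1)$.

The function $f$ lies above its tangent at $\beta_*$, so
\be
0.314\,\beta_0^2\geq f(\beta_0)\geq\kappa\,[\beta_0^2-(\beta_*-\beta_0)^2].
\ee
Together with Eq.~(\ref{kappa}), this yields
\be
d\beta_*\geq\frac{1.8\,d}{2d-1}\left(1+\sqrt{1-\frac{0.314}{0.136\,d}}\,\right).
\ee
For $d=3$ the right-hand side exceeds $1.59$, while $W_3<1.517$. For $d\geq4$ it exceeds $1.48$, while $W_d<1.24$. In both cases $1-W_d/(d\beta_*)>0.04$. $\square$

\section{Transition at large $N$}
\label{sec:N}

\subsection{Basic relations}

In this section, $d$ is fixed. The symbol $o(1)$ denotes a quantity that vanishes as $N\to\infty$, uniformly in $K$ and in the periodic state.

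\begin{theorem}\label{th:N}
Let $d\geq2$. For all sufficiently large $N$, there is a coupling $K_N=K_*+o(1)$, with $K_*$ given by Eq.~(\ref{Kstar}), that has the following properties.

{\rm(a)} The model has a first-order transition at $K_N$:
\[
\eps_-(K_N)=o(1),\qquad\eps_+(K_N)\geq(\beta_*/2K_*)^2-o(1).
\]

{\rm(b)} For $K<K_N$, every periodic state satisfies $\rho(x)\leq a_N^{|x|}$ with $a_N=o(1)$, and $n_0=0$.

{\rm(c)} For $K>K_N$ and each fixed $x$, every periodic state satisfies $\rho(x)\geq g_*(x)^2-o(1)$.

{\rm(d)} For $K>K_N$ and $d\geq3$, one has $n_0\geq n_*^2-o(1)$, where $n_*>0.04$.
\end{theorem}

Since $\rho_L$ is monotone in $K$, it suffices to work with $K\in[K_*/2,1]$. Fix two parameters,
\be
\tfrac34\beta_*\leq\beta_1<\beta_*,\qquad0<\delta\leq\min(\delta_0,K_*\beta_1/4).
\ee
Call a bond \emph{weak} if $|\lambda_b|\leq\delta$, \emph{strong} if $|\lambda_b|\geq\beta_1$, and \emph{intermediate} otherwise. A unit cube is \emph{good} if its edges are all weak or all strong, and \emph{bad} otherwise.

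\subsection{Cost of interfaces}

By the definition of $\beta_*$, there is $\eta\in(0,\delta^4]$ such that $\Phi_{K_*}\leq-\eta$ on $[\delta,\beta_1]$. It follows that, for every $K$,
\be
\Phi_K(\beta)\leq p_\infty(K)-\eta\qquad(\delta\leq\beta\leq\beta_1).
\label{barrier}
\ee
For $K\leq K_*$, this holds because $\Phi_K\leq\Phi_{K_*}$. For $K\geq K_*$, it holds because $\Phi_K(\beta)-\Phi_{K_*}(\beta)\leq\Phi_K(\beta_*)$.

A bad cube contains either an intermediate edge or a plaquette with both a weak and a strong edge. Each bond lies in $2^{d-1}$ cubes. Let $\chi$ be the indicator of an intermediate bond. If all cubes are bad, then ${\cal N}+\sum_b\chi(\lambda_b)\geq2^{1-d}V$. Inserting Lemma~\ref{lem:re} into Eq.~(\ref{HS}), we obtain
\begin{align}
&Z\,P(\text{all cubes bad})\leq e^{-2^{1-d}\eta NV}Q_L^{dV},\label{allbad}\\
&Q_L=\int\frac{N\,d^2\lambda}{4\pi K}\,e^{N[f_L(|\lambda|)-|\lambda|^2/4K+\eta\chi(\lambda)]}.\nonumber
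\end{align}
As $L\to\infty$, the bracket in the exponent converges to a function bounded by $p_\infty$, by Eq.~(\ref{barrier}). For $|\lambda|\geq8$, the bracket is at most $-|\lambda|^2/8$ for every $L$. Dominated convergence then gives $\lim_LQ_L\leq CNe^{Np_\infty}$, with $C$ depending only on $d$.

For a lower bound on $Z$, insert $K|u|^2\geq\beta\,{\rm Re}\,u-\beta^2/4K$ into Eq.~(\ref{Z}). The components decouple, and we find $p_N\geq p_\infty$. Also $Z\leq Q_L^{dV}$, by Lemma~\ref{lem:re}. Therefore
\be
p_\infty\leq p_N\leq p_\infty+N^{-1}\ln(CN).
\label{pN}
\ee
Equations~(\ref{chess}), (\ref{allbad}), and (\ref{pN}) show that, in every periodic state,
\be
P(\text{all of $A$ bad})\leq q_N^{|A|},\quad q_N=(CN)^de^{-2^{1-d}\eta N}.
\label{qN}
\ee

\subsection{Latent heat}

We now use a forbidden-gap argument in the manner of Refs.~\cite{KotS,BK}. Decompose a periodic state into ergodic Gibbs states $\nu$, with mixing measure $\pi$. Each $\nu$ remains ergodic when the independent noise (\ref{noise}) is attached.

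Apply Eq.~(\ref{qN}) to $k$ disjoint translates of $A$ and average over their positions in a growing box. The ergodic theorem gives
\be
\int\nu(\text{all of $A$ bad})^k\,d\pi(\nu)\leq q_N^{k|A|}.
\ee
Letting $k\to\infty$, we see that almost every $\nu$ itself obeys Eq.~(\ref{qN}).

For large $N$, the Peierls estimate thus applies to $\nu$, with the bad cubes marked. Face-adjacent cubes share an edge, so the sea is either entirely weak or entirely strong. By ergodicity, each $\nu$ has a definite type. By Eq.~(\ref{Peierls}), a given bond is of that type with probability $1-O(q_N)$. Equation~(\ref{noise}) converts this into a statement about the energy:
\begin{align}
\text{weak:}\quad&\eps\leq(\delta/K_*)^2+o(1),\label{weak}\\
\text{strong:}\quad&\eps\geq(\beta_1/2K)^2-o(1).\label{strong}
\end{align}
With our parameters, $(\delta/K_*)^2\leq\beta_*^2/16$ and $(\beta_1/2K)^2\geq9\beta_*^2/64$. The value $\beta_*^2/8$ therefore separates the two types.

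Define
\be
K_N=\inf\{K:\ \eps_+(K)\geq\beta_*^2/8\},
\ee
which does not depend on $\delta$ or $\beta_1$. By Eqs.~(\ref{pN}) and (\ref{kink}) and convexity, $\eps_\pm(K)\to0$ for $K<K_*$, whereas $\liminf_N\eps_\pm(K)\geq\beta_*^2/4$ for $K_*<K<1$. Hence $K_N\to K_*$.

The energy of each $\nu$ lies in $[\eps_-,\eps_+]$. So almost every $\nu$ is weak for $K<K_N$, and almost every $\nu$ is strong for $K>K_N$. Let $K$ approach $K_N$ from either side through points where $\eps_-=\eps_+$. Then $\eps_-(K_N)$ obeys Eq.~(\ref{weak}) and $\eps_+(K_N)$ obeys Eq.~(\ref{strong}). We may take $\delta$ arbitrarily small and $\beta_1$ arbitrarily close to $\beta_*$, which proves (a).

\subsection{Normal side}

Let $K<K_N$. As in the Edwards--Sokal coupling \cite{ES}, given $\theta$ and $\lambda$, declare each bond \emph{open} independently with probability
\be
1-\exp\big[-|\lambda_b|-{\rm Re}\,(\bar\lambda_be^{i\nabla_b\theta_1})\big]\leq2|\lambda_b| .
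\ee
On the torus, condition on $\lambda$, on the open bonds, and on the other components. The weight of $\theta_1$ then depends only on its gradients along open bonds. Rotating $\theta_1$ on the open cluster of the origin shows that configurations in which this cluster misses $x$ do not contribute to $\rho_L(x)$. Thus $\rho(x)$ is at most the probability that the cluster reaches distance $|x|$. This event is local, so the bound holds in periodic states.

Now mark a cube if it is bad or has an open weak edge. A cube has $d2^{d-1}$ edges, so the second alternative has conditional probability at most $d2^d\delta$. We take $\delta$ small enough for this to be less than 1. Every set $A'$ of cubes contains at least $2^{-d}|A'|$ pairwise disjoint cubes. Summing over the subsets $A'\subset A$ on which the second alternative occurs, we get
\be
P(\text{all of $A$ marked})\leq\big[q_N+(d2^d\delta)^{2^{-d}}\big]^{|A|}.
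\ee

For small $\delta$ and large $N$, the Peierls estimate applies again. The new sea is contained in the old one, so all its edges are weak and closed. An open path therefore lies within a single island. By Eq.~(\ref{Peierls}),
\be
\rho(x)^{1/|x|}\leq C_d\big[q_N+(d2^d\delta)^{2^{-d}}\big]\qquad(x\neq0).
\ee
Since $\delta$ is arbitrary, $a_N\to0$. The right-hand side of Eq.~(\ref{IRid}) is nonnegative, so taking $w$ uniform on a large box gives $n_0=0$. This proves (b).

\subsection{Low-temperature side}

Let $K>K_N$, and fix a box $\Lambda$ containing $0$ and $x$. In a periodic state, all bonds of $\Lambda$ are strong with probability $1-o(1)$.

On the torus, write $\lambda_b=|\lambda_b|e^{iA_b}$ and condition on the moduli. The remaining angles have the weight
\be
\exp\sum_{b,\alpha}|\lambda_b|\cos(\nabla_b\theta_\alpha-A_b),
\ee
to which the Ginibre inequality applies. The conditional density matrix is thus nonnegative. If $\Lambda$ is strong, it can only decrease when we lower the moduli to $\beta_1$ inside $\Lambda$ and to zero outside. Therefore
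\be
\rho(x)\geq[1-o(1)]\,\frac{\int{\cal D}A\;{\cal Z}_\Lambda(\beta_1e^{iA})^N\,|g_A(x)|^2}{\int{\cal D}A\;{\cal Z}_\Lambda(\beta_1e^{iA})^N}.
\label{Laplace}
\ee
Here ${\cal Z}_\Lambda$ and $g_A(x)=\av{e^{i\theta_0-i\theta_x}}$ refer to one XY field in $\Lambda$ with free boundaries.

The loop representation shows that ${\cal Z}_\Lambda$ is maximal exactly when every plaquette flux vanishes modulo $2\pi$, that is, when $A$ is a pure gauge. The integrals in Eq.~(\ref{Laplace}) are finite-dimensional and concentrate on this set as $N\to\infty$. Their ratio therefore tends to the square of the free-boundary correlator of $\Lambda$ at coupling $\beta_1$. Letting $\beta_1\uparrow\beta_*$ and then $\Lambda\uparrow\mathbb Z^d$ proves (c).

For $d\geq3$, take $w$ uniform on a box of side $\ell$. The function $g_*$ is positive definite, so $\sum w_xw_yg_*(x-y)\geq n_*$. By the Cauchy--Schwarz inequality, $\sum w_xw_yg_*(x-y)^2\geq n_*^2$. Lemma~\ref{lem:IR} and part (c) now give
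\be
n_0\geq n_*^2-28\sqrt{\lim\nolimits_LG_w/K}-o(1).
\ee
The middle term is independent of $N$ and vanishes as $\ell\to\infty$. Together with Lemma~\ref{lem:nstar}, this proves (d) and completes the proof of Theorem~\ref{th:N}. $\square$

\section{Transition in high dimensions}
\label{sec:d}

\subsection{Basic relations}

We now treat all $N\geq3$ at once. The strategy is that of Biskup and Chayes \cite{BC}: the infrared bound makes the local field nearly deterministic, and the single-site distribution then excludes an interval of energies. Lemma~\ref{lem:IR} makes the argument uniform in $N$. All constants in this section are independent of both $N$ and $d$.

\begin{theorem}\label{th:d}
There are constants $c,C>0$ and $d_0$ such that, for every $d\geq d_0$ and every $N\geq3$, some coupling $K_t$ satisfies
\[
\eps_-(K_t)\leq Cd^{-1/2}<c\leq\eps_+(K_t).
\]
Moreover, $n_0\leq Cd^{-1/2}$ for $K<K_t$, and $n_0\geq c$ for $K>K_t$.
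\end{theorem}

Set $j=2dK$, and let $Y_x$ be the average of $X$ over the neighbors of $x$. For this weight, $G_w\to(W_d-1)/2d$ as $L\to\infty$. Let
\be
E=\frac1V\sum_x\tr X_xY_x,\qquad\omega=14\sqrt{(W_d-1)/j}.
\ee
The quantity $E$ is the spatially averaged energy. For traceless $D$, we have $|\tr X_xD|\leq\|D\|_\op$. Lemma~\ref{lem:IR} therefore implies, in the limit $L\to\infty$,
\be
\av{\|Y_0-\bar X\|^2}\leq\omega,\qquad\av{\,|E-\|\bar X\|^2|\,}\leq\omega/2 .
\label{conc}
\ee

\subsection{Trial states}

Take a product trial state whose single-site measure has mean $M=\av X$ and relative entropy $S$. The variational principle gives $p_N-K/N\geq K\|M\|^2-S/(Nd)$. Convexity gives $p_N-K/N\leq K\eps_-$. Hence
\be
\eps_-\geq\|M\|^2-\frac{2S}{Nj}.
\label{var}
\ee

For $N\geq5$, give each phase the density used in Eq.~(\ref{trial}). Then $\|M\|^2=(1-1/N)m^4$ and $S=NS_1$. At $j_N=4.8$, Eq.~(\ref{var}) gives $\eps_->0.02$.

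For $N=3$ and $4$, use the density $1+tF_0$, with $F_0=|\sum_\alpha z_\alpha|^2-N$ and small $t>0$. In the uniform measure, $F_0$ has mean zero, second moment $N(N-1)$, and third moment $2N(N-1)(N-2)$. We find $\|M\|^2=t^2(N-1)/N$ and
\be
\frac{2S}{N\|M\|^2}=N\Big[1-\frac23(N-2)t+O(t^2)\Big].
\ee
The right-hand side of Eq.~(\ref{var}) is thus positive at some $j_N<N$. The third moment is the cubic invariant of Ref.~\cite{KRS}; it vanishes for $N=2$.

Combining the two cases, there are $c_0,\eps_1>0$ such that, for every $N\geq3$,
\be
j_N\leq\min\{4.8,\,(1-2c_0)N\},\qquad\eps_-\big|_{j=j_N}\geq\eps_1 .
\label{jN}
\ee

\subsection{Forbidden energies}

Given the other sites, $z_0$ has a density proportional to $e^{jF}$, where $F=z_0^\dagger Y_0z_0=N\tr X_0Y_0$. Let $\mathbb E$ denote the uniform average over $z_0$. Since $Y_0$ has zero diagonal, $\mathbb EF=0$ and $\mathbb EF^2=\|Y_0\|^2$.

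We need a tail bound on $F$ that is uniform in $N$. Let $\zeta$ be a standard complex Gaussian vector, whose phases we identify with $z_0$. Averaging $\zeta^\dagger Y_0\zeta$ over the moduli gives $\pi F/4$. By Jensen's inequality,
\be
\mathbb E\,e^{\pm\pi F/8\|Y_0\|}\leq\det\Big(1\mp\frac{Y_0}{2\|Y_0\|}\Big)^{-1}\leq e^{1/4}.
\label{tail}
\ee
In the last step we used $\tr Y_0=0$ and $-\ln(1-y)\leq y+y^2$ for $|y|\leq\frac12$.

Now $\mathbb Ee^{jF}\geq1$, and $\mathbb EFe^{jF}=\mathbb EF(e^{jF}-1)\leq j\,\mathbb EF^2e^{j|F|}$. With Eq.~(\ref{tail}), the conditional mean therefore satisfies
\be
\av{\tr X_0Y_0\mid\text{rest}}\leq\frac jN\|Y_0\|^2\big(1+C_1j\|Y_0\|\big)
\label{DLR}
\ee
whenever $j\|Y_0\|\leq\pi/16$. Since $\|Y_0\|\leq1$ and $\eps_+\leq1$, it also follows that $\eps_+\leq C_2j$ for all $j$.

By Eq.~(\ref{jN}), we can fix $r>0$ such that $r^2/8<\eps_1$ and the left-hand side of Eq.~(\ref{DLR}) is at most $(1-c_0)\|Y_0\|^2$ whenever $j\leq j_N$ and $\|Y_0\|\leq r$. For such $j$,
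\be
\av E\leq(1-c_0)\av{\|Y_0\|^2}+P(\|Y_0\|>r).
\label{contract}
\ee

Suppose that $j\leq j_N$ and $\eps_-=\eps_+=\eps\leq r^2/8$. Then $E\to\eps$ in probability. By Eq.~(\ref{conc}) and Markov's inequality, each of the events $\|\bar X\|>r/2$ and $\|Y_0-\bar X\|>r/2$ has limiting probability at most $4\omega/r^2$. Also,
\be
\av{\|Y_0\|^2}=\av{\|\bar X\|^2}+\av{\|Y_0-\bar X\|^2}\leq\eps+\tfrac32\omega
\ee
in the limit. Equation~(\ref{contract}) then gives
\be
\eps\leq c_0^{-1}\big(\tfrac32+8r^{-2}\big)\,\omega .
\label{gap}
\ee

Let $K_t=\inf\{K:\eps_+(K)>r^2/8\}$. By Eq.~(\ref{jN}), $2dK_t\leq j_N$. By right continuity, $\eps_+(K_t)\geq r^2/8$, so that $2dK_t\geq r^2/(8C_2)$. Consequently, $\omega=O(d^{-1/2})$ near and above $K_t$. Letting $K\uparrow K_t$ in Eq.~(\ref{gap}) gives $\eps_-(K_t)=O(d^{-1/2})$.

Finally, Eq.~(\ref{conc}) shows that $(1-1/N)n_L$ differs from $\av E$ by at most $\omega/2$ in the limit. The bounds on $n_0$ follow from this and from monotonicity in $K$. Taking $c=r^2/16$ and $d_0$ large proves Theorem~\ref{th:d}. $\square$

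\section{Discussion}
\label{sec:disc}

Theorem~\ref{th:d} covers all $N\geq3$ in dimensions $d\geq d_0$. Theorem~\ref{th:N} covers all but finitely many $N$ in each remaining dimension $d\geq2$. Only finitely many pairs $(N,d)$ with $N\geq3$ can therefore fail to have a first-order transition.

For $d\geq3$ and large $N$, the transition leads directly from exponential decay to a counterflow condensate, at a temperature tending to $J_s/2K_*$. It is driven by the amplitude of the bond field. The components collectively generate their own XY coupling, and the plaquette term in Eq.~(\ref{quartic}) makes this coupling jump.

The same mechanism operates in 2D. The flow equations of Ref.~\cite{GTBS} approach those of independent components as $N\to\infty$. Theorem~\ref{th:N} shows that the XY model nevertheless has a latent heat at large $N$, and that it has no BKT point at $K<K_N$. This does not conflict with the simulations of Refs.~\cite{GTBS,GTSBS}, which concern loop models with few components.

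We have not proved that algebraic order starts at $K_N$ in 2D. Part (c) of Theorem~\ref{th:N} suggests that it does if $\beta_*$ exceeds the BKT coupling of the ordinary XY model, numerically about $1.12$ \cite{Hasenbusch}. With the truncated spin-wave series $f\approx\beta-\frac14\ln(2\pi\beta)-0.292+1/(32\beta)$, the ratio $f/\beta^2$ has a local maximum near $\beta=1.3$. We therefore conjecture that the BKT transition is preempted altogether at large $N$. This estimate is uncontrolled and plays no part in the proofs.

Two further limitations remain. Theorem~\ref{th:d} bounds the condensate for $K<K_t$ by $O(d^{-1/2})$ but does not show that it vanishes. We also have not computed $N_0(d)$ or $d_0$, so the three-component model in 3D is not covered. Simulations of the Borromean XY model could locate the smallest $N$ with a latent heat in 2D and test the prediction (\ref{Kstar}) for the transition temperature.

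\begin{thebibliography}{99}
\bibitem{KS03} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. {\bf 90}, 100401 (2003).
\bibitem{B02} E. Babaev, arXiv:cond-mat/0201547.
\bibitem{Zheng} Y.-G. Zheng {\it et al.}, Nat. Phys. {\bf 21}, 208 (2025).
\bibitem{BSB} E. Blomquist, A. Syrwid, and E. Babaev, Phys. Rev. Lett. {\bf 127}, 255303 (2021).
\bibitem{BS24} E. Babaev and B. Svistunov, Phys. Rev. Lett. {\bf 133}, 026001 (2024).
\bibitem{GTBS} A. Golic, I. Timoshuk, E. Babaev, and B. Svistunov, Phys. Rev. Research {\bf 7}, 013053 (2025); arXiv:2406.12833.
\bibitem{KRS} A. Kuklov, L. Radzihovsky, and B. Svistunov, Phys. Rev. B {\bf 113}, L060504 (2026); arXiv:2507.21766.
\bibitem{Weston} D. Weston {\it et al.}, arXiv:1908.10850.
\bibitem{GTSBS} A. Golic, I. Timoshuk, A. Samoilenka, E. Babaev, and B. Svistunov, arXiv:2609.15259.
\bibitem{vES} A. C. D. van Enter and S. B. Shlosman, Phys. Rev. Lett. {\bf 89}, 285702 (2002); arXiv:cond-mat/0306362.
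\bibitem{BC} M. Biskup and L. Chayes, Commun. Math. Phys. {\bf 238}, 53 (2003).
\bibitem{KZ} H. Kunz and G. Zumbach, J. Phys. A {\bf 22}, L1043 (1989).
\bibitem{SS} A. D. Sokal and A. O. Starinets, Nucl. Phys. B {\bf 601}, 425 (2001).
\bibitem{TS} O. Tchernyshyov and S. L. Sondhi, Nucl. Phys. B {\bf 639}, 429 (2002).
\bibitem{Georgii} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions}, 2nd ed. (de Gruyter, Berlin, 2011).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. {\bf 50}, 79 (1976).
\bibitem{Biskup} M. Biskup, Reflection positivity and phase transitions in lattice spin models, arXiv:math-ph/0610025.
\bibitem{Finch} S. R. Finch, {\it Mathematical Constants} (Cambridge University Press, 2003), Sec.~5.9.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).
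\bibitem{Timar} \'A. Tim\'ar, Proc. Amer. Math. Soc. {\bf 141}, 475 (2013).
\bibitem{AZ} N. Angelescu and V. A. Zagrebnov, J. Phys. A {\bf 15}, L639 (1982).
\bibitem{Vershynin} R. Vershynin, {\it High-Dimensional Probability} (Cambridge University Press, 2018), Chap.~4.
\bibitem{FP} J. Fr\"ohlich and C.-E. Pfister, Commun. Math. Phys. {\bf 89}, 303 (1983).
\bibitem{Lorentz} G. G. Lorentz, Amer. Math. Monthly {\bf 60}, 176 (1953).
\bibitem{AS} M. Aizenman and B. Simon, Phys. Lett. A {\bf 76}, 281 (1980).
\bibitem{Fisher} M. E. Fisher, Phys. Rev. {\bf 162}, 480 (1967).
\bibitem{KotS} R. Koteck\'y and S. B. Shlosman, Commun. Math. Phys. {\bf 83}, 493 (1982).
\bibitem{BK} M. Biskup and R. Koteck\'y, Commun. Math. Phys. {\bf 264}, 631 (2006).
\bibitem{ES} R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).
\bibitem{Hasenbusch} M. Hasenbusch, J. Phys. A {\bf 38}, 5869 (2005).
\end{thebibliography}

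\end{document}
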